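\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.1cm,right=3.1cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\def\P{{\mathbb P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Stopping a BM with Independent Time and Position]{Stopping a Brownian Motion with Independent\\ Time and Position: An Elastic Killing Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the laws that can occur for a stopped Brownian motion $B_T$ when the stopping time $T$ is independent of $B_T$, a question going back to De Meyer, Roynette, Vallois and Yor.
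Treating $T$ as a random horizon generated by elastic killing, we show that a symmetric law with all exponential moments occurs if and only if an explicit family of transforms is completely monotone, and that the Brownian filtration always suffices.
A filtering argument then proves that every \emph{Lee--Yang} law occurs, including the magnetisation of any finite Ising ferromagnet.
For these laws the horizon splits into time-homogeneous stages.
A second family, solved in closed form, shows that the Lee--Yang property is not necessary and that Wald's identity is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}
A Brownian motion $B$ can be stopped at a non-constant time $T$ in such a way that $T$ and $B_T$ are independent.
The exit time of a symmetric interval is one example.
By Pitman's theorem \cite{Pi}, another is the first time that $2\max_{r\leq t}B_r-B_t$ reaches a given level, which leaves $B_T$ uniformly distributed.
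Such times were studied systematically by De Meyer, Roynette, Vallois and Yor \cite{DRVY}, under the natural assumption that the stopped process is uniformly integrable.
They proved that $T$ is constant if it has exponential moments of all orders, and they gave many non-constant examples.
The question of which laws can occur for $B_T$ was left undecided.
Ackermann, Lorang and Roynette \cite{ALR} took up the same question for random walks and recorded the classification as open in both settings.

Later work has concentrated on a necessary condition.
Under independence, Wald's identity factorises as $\E[e^{\lambda B_T}]\,\E[e^{-\lambda^2T/2}]=1$.
Pairs of laws related in this way were studied by Roynette and Yor \cite{RY} under the name of \emph{Wald couples}, and they are closely connected with van Dantzig's problem on characteristic functions (see \cite{KPS}).
A large supply comes from the \emph{Lee--Yang} laws, whose moment generating functions have only imaginary zeros (see \cite{LY,N}).
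A Wald couple, however, is only a pair of distributions.
As far as we know, it has not been decided whether every Wald couple is produced by a stopping time, nor whether this is so for every Lee--Yang law.

Our killing construction has a precedent in optimal stopping.
Glover \cite{G}, building on \cite{BBE}, studied a Brownian bridge whose pinning time is drawn from a prior, and represented this random horizon as \emph{elastic killing} at the pinning point.
The killing rate, per unit of local time, is the prior density divided by the density of the surviving paths at that point.
He then found a prior for which the rate is constant, so that the problem becomes time homogeneous and explicitly solvable.
The second step has an analogue in Section \ref{sec:LY}, and we use the first one reversed.
The law of the horizon and the law of the terminal point are prescribed, and the same ratio is used to \emph{define} a killing rate for an ordinary Brownian motion, now at every level charged by the terminal law.

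This leads to three results.
Theorem \ref{thm:class} classifies the possible laws of $B_T$ by a complete monotonicity condition on the law alone, and shows that no randomness beyond that of $B$ is needed.
Theorem \ref{thm:LY} proves that every Lee--Yang law satisfies the condition.
Each pair of zeros selects an exponential prior with a time-independent killing rate, and the main work is to show that these rates are nonnegative.
Theorem \ref{thm:osc} solves a two-parameter family in closed form.
It contains attainable laws that are not Lee--Yang, as well as Wald couples that no stopping time produces.
Neither of the two simpler conditions can therefore replace the one in Theorem \ref{thm:class}.

Several other ideas are borrowed.
The existence of a randomised stopping time in Section \ref{sec:form} could also be deduced from Rost's theorem \cite{Ro}, applied in space-time, and embeddings by additive functionals appear in \cite{BL}.
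Our key positivity result, Proposition \ref{prop:divide}, is a continuous counterpart of a theorem of Barnard, Dayawansa, Pearce and Weinberg \cite{BDPW} on factors of polynomials with nonnegative coefficients.
We prove it by filtering the unknown terminal point, as in \cite{EV}, a device also known as stochastic localisation \cite{El}.
One step is a reflection argument of the kind used in \cite{MS,EF}.
The division of a stopping time into exponential stages has a precedent for birth and death chains in \cite{DM,Fi}.

Section \ref{sec:form} sets up the problem, constructs the killing and proves the classification.
Section \ref{sec:LY} treats the Lee--Yang laws, and Section \ref{sec:osc} the explicit family.

\section{Problem formulation and elastic killing}\label{sec:form}

1. Let $B$ be a Brownian motion started at zero with respect to a filtration $(\F_t)$ satisfying the usual conditions.
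Following \cite{DRVY}, a finite stopping time $T$ is called \emph{standard} if $(B_{t\wedge T})_{t\geq0}$ is uniformly integrable, which holds whenever $\E[T]<\infty$.
We call a probability law $\nu$ on $\R$ \emph{admissible} if, on some filtered probability space, there is a standard stopping time $T$ that is independent of $B_T$ and satisfies $B_T\sim\nu$.
The trivial case $\nu=\delta_0$ is excluded.
We denote the law of $T$ by $\mu$ and refer to it as the prior.
Throughout, $Y$ is a random variable with law $\nu$, and $M(\lambda):=\E[e^{\lambda Y}]$.
The following necessary condition is known (see \cite{DRVY}), and we include its short proof.

\begin{proposition}\label{prop:wald}
If $\nu$ is admissible, then $M$ is finite on $\R$ and
\begin{equation}\label{eqn:wald}
  M(\lambda)\int_{[0,\infty)}e^{-\lambda^2t/2}\mu(dt)=1,\qquad\lambda\in\R.
\end{equation}
For any pair satisfying \eqref{eqn:wald}, the law $\nu$ is symmetric, $\mu(\{0\})=0$, and $\mu$ has finite mean.
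\end{proposition}

\begin{proof}
Fatou's lemma gives $\E[e^{\lambda B_T-\lambda^2T/2}]\leq1$, so $M(\lambda)<\infty$ by independence.
Since $B_{t\wedge T}=\E[B_T\,|\,\F_t]$, Jensen's inequality bounds the stopped exponential martingale by $\E[e^{\lambda B_T}\,|\,\F_t]$.
It is therefore uniformly integrable, and \eqref{eqn:wald} follows.
This identity makes $M$ even.
Letting $\lambda\to\infty$ in it gives $\mu(\{0\})=0$, and expanding at $\lambda=0$ gives $\int t\,\mu(dt)=\E[Y^2]$.
\end{proof}

2. Thus $\nu$ determines the prior, and we must decide whether $\mu\otimes\nu$ can be the law of $(T,B_T)$.
Let $p(t,x):=(2\pi t)^{-1/2}e^{-x^2/2t}$ for $t>0$, let $p(t,x):=0$ for $t\leq0$, and let $*$ denote convolution in time and space.
For probability laws $\mu$ on $[0,\infty)$ and $\nu$ on $\R$ we define the \emph{survival density}
\begin{equation}\label{eqn:u}
  u:=p-p*(\mu\otimes\nu).
\end{equation}
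If a stopping time $T$ has $(T,B_T)\sim\mu\otimes\nu$, then the strong Markov property gives
\begin{equation}\label{eqn:surv}
  \P(B_t\in dx,\,T\geq t)=u(t,x)\,dx,\qquad t>0,
\end{equation}
and so $u\geq0$ almost everywhere.

From now on $s>0$ and $\lambda$ are linked by $\lambda=\sqrt{2s}$ whenever both appear.
For a symmetric law $\nu$ with $M$ finite, define
\begin{equation}\label{eqn:G}
  G_\nu(s,x):=\frac{2\,\E\big[\sinh\big(\lambda(Y-|x|)^+\big)\big]}{\lambda M(\lambda)}
  =\frac1\lambda\bigg(e^{-\lambda|x|}-\frac{\E\big[e^{-\lambda|Y-x|}\big]}{M(\lambda)}\bigg).
\end{equation}
The two expressions agree because both are even in $x$ and $e^{\lambda w}-e^{-\lambda|w|}=2\sinh(\lambda w^+)$.
Since $\int_0^\infty e^{-st}p(t,x)\,dt=e^{-\lambda|x|}/\lambda$, any pair satisfying \eqref{eqn:wald} has
\begin{equation}\label{eqn:laplace}
  \int_0^\infty e^{-st}u(t,x)\,dt=G_\nu(s,x),
\end{equation}
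and the integral converges absolutely for every $x$.

\vspace{4pt}

3. We now build a stopping time from a nonnegative $u$.
Let $\ell_t^y$ be the jointly continuous local time of $B$, normalised as an occupation density.
Let $\mathbf e$ be an $\F_0$-measurable standard exponential variable, which is then independent of $B$.
As in \cite{G}, the killing rate is the ratio of the prior density to the survival density.

\begin{proposition}\label{prop:kill}
Suppose that $\mu$ has a bounded density $f$ and that $u\geq0$ almost everywhere.
With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, define
\begin{equation}\label{eqn:kill}
  q(t,y):=\frac{f(t)}{u(t,y)},\qquad A_t:=\int_\R\int_0^tq(r,y)\,d\ell_r^y\,\nu(dy),\qquad T:=\inf\{t\geq0\,|\,A_t>\mathbf e\}.
\end{equation}
Then $T$ is a finite stopping time and $(T,B_T)\sim\mu\otimes\nu$.
\end{proposition}

\begin{proof}
The convolution in \eqref{eqn:u} equals $\int_0^tf(r)\E[p(t-r,x-Y)]\,dr$, and the range $r>t-\delta$ contributes $O(\sqrt\delta)$ uniformly.
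Hence $u$ is continuous, and so nonnegative, on $(0,\infty)\times\R$.

For $\eps>0$ define $A^\eps$ and $T_\eps$ as in \eqref{eqn:kill}, using the bounded rate $q_\eps:=f/(u+\eps)$.
The process $A^\eps$ is finite and continuous.
As $\eps\downarrow0$ we have $A^\eps\uparrow A$ and $T_\eps\downarrow T$, so $T$ is a stopping time.
Keeping the rate $q_\eps$ fixed, let $B$ start from $z$ under $\P_z$, and let $k_z$ be the law of $(T_\eps,B_{T_\eps})$ on $\{T_\eps<\infty\}$.
For Borel $h\geq0$,
\[
  \E_z\int_0^\infty h(t,B_t)\,dA_t^\eps=\iint h(t,y)\,q_\eps(t,y)\,p(t,y-z)\,dt\,\nu(dy).
\]
We split the left-hand side at $T_\eps$.
The first part is $\E_z\int_0^\infty h(t,B_t)e^{-A_t^\eps}dA_t^\eps=\int h\,dk_z$.
By the strong Markov property, the second part is $\iint h\,q_\eps\,(p*k_z)\,dt\,\nu(dy)$.
Setting $\bar k:=\int_\R k_z\,dz$ and $k:=k_0+\eps\bar k$, we obtain
\[
  k(dt,dy)+q_\eps\,(p*k)\,dt\,\nu(dy)=q_\eps\,(p+\eps)\,dt\,\nu(dy).
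\]
Therefore $k=g\,dt\,\nu(dy)$, where $0\leq g\leq C(1+t^{-1/2})$ for some constant $C$, and $g=q_\eps(p+\eps-p*k)$.
By the definition of $q_\eps$ we also have $f=q_\eps(p+\eps-p*(\mu\otimes\nu))$.
Subtracting, the function $\Delta(t):=\int|g(t,y)-f(t)|\,\nu(dy)$ satisfies
\[
  \Delta(t)\leq\|q_\eps\|_\infty\int_0^t\frac{\Delta(r)}{\sqrt{2\pi(t-r)}}\,dr
\]
for almost every $t$.
Its Laplace transform is finite and obeys $\widehat\Delta(s)\leq\|q_\eps\|_\infty\widehat\Delta(s)/\sqrt{2s}$.
Taking $s$ large gives $\Delta=0$ almost everywhere, that is,
\begin{equation}\label{eqn:split}
  k_0+\eps\bar k=\mu\otimes\nu.
\end{equation}

It remains to let $\eps\downarrow0$.
Put $K:=[0,R]\times[-R,R]$.
A Brownian motion started from any time-space point of $K$ lies in $[-1,1]$ at time $R+1$ with probability at least some $c_R>0$.
Hence
\[
  c_R\,\bar k(K)\leq\int_\R\P_z(|B_{R+1}|\leq1)\,dz=2.
\]
By \eqref{eqn:split}, the nonnegative measure $\mu\otimes\nu-k_0$ has mass at most $2\eps/c_R+(\mu\otimes\nu)(K^c)$.
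Since $R$ is arbitrary, $k_0\to\mu\otimes\nu$ in total variation.
Thus $T$ is finite under $\P_0$, and $(T,B_T)=\lim_{\eps\downarrow0}(T_\eps,B_{T_\eps})$ has the stated law.
\end{proof}

A general prior is reached by approximation.

\begin{corollary}\label{cor:general}
If $u\geq0$ almost everywhere, then on some filtered probability space there is a stopping time $T$ with $(T,B_T)\sim\mu\otimes\nu$.
\end{corollary}

\begin{proof}
Let $m:=\mu\otimes\nu$, and let $m_n$ be the joint law of the time and place at which $B$ leaves $(-1/n,1/n)$.
Then $m_n$ is a product measure whose time marginal has a bounded density, and the same is true of $m*m_n$.
By \eqref{eqn:surv} applied to this exit time,
\[
  p-p*m*m_n=(p-p*m_n)+u*m_n\geq0
\]
almost everywhere.
Proposition \ref{prop:kill} gives stopping times $T_n$ with $(T_n,B_{T_n})\sim m*m_n$.
The laws of $(B,T_n)$ are tight on $C([0,\infty))\times[0,\infty)$.
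Let $(B,T)$ be a subsequential limit in law, so that $(T,B_T)\sim m$.
For each $t$, the independence of $(B_{\cdot\wedge t},T_n\wedge t)$ and $B_{t+\cdot}-B_t$ passes to the limit.
Hence $B$ is a Brownian motion, and $T$ a stopping time, in the usual augmentation of the filtration $\sigma(B_{\cdot\wedge t},T\wedge t)$.
\end{proof}

4. These constructions use randomness external to $B$.
Because $\nu$ is symmetric, the signs of the early excursions of $B$ can supply it instead.

\begin{proposition}\label{prop:natural}
If $\nu$ is admissible, then $T$ can be chosen to be a stopping time of the completed natural filtration of $B$.
\end{proposition}

\begin{proof}
Take any $T$ as in the definition of admissibility, and let $H_t:=\P(T>t\,|\,|B_r|,\,r\geq0)$ in a right-continuous, nonincreasing version.
Since $|B|$ is an $(\F_t)$-Markov process, $H$ is adapted to the completed filtration of $|B|$.
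Also $H_0=1$ by Proposition \ref{prop:wald}.

Choose disjoint Borel sets $L_n\subset(0,1)$, $n\in\mathbb Z$, each of infinite mass for $r^{-3/2}dr$.
By It\^o's excursion theory, infinitely many excursions of $B$ from zero have length in $L_n$ and end before time $2^n$.
List them by decreasing length and use their signs as the binary digits of a number $U_n$.
Given $|B|$, the signs of all excursions are independent fair coins, so the $U_n$ are independent and uniform on $(0,1)$.
Define
\[
  T':=\inf\big\{t>0\,\big|\,H_t\leq U_nH_{2^n}\text{ for the $n$ with }2^n<t\leq2^{n+1}\big\}.
\]
This is a stopping time of the natural filtration, since $U_n$ is known at time $2^n$.
If $2^n<t\leq2^{n+1}$ and $H_t>0$, then the conditional probability of $\{T'>t\}$ given $|B|$ is
\[
  \frac{H_t}{H_{2^n}}\prod_{j<n}\frac{H_{2^{j+1}}}{H_{2^j}}=H_t,
\]
while $H_t=0$ forces $T'\leq t$.
So $(T',|B_{T'}|)$ has the law of $(T,|B_T|)$.

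The event $\{2^n<T'\leq2^{n+1}\}$, and the value of $T'$ on it, are determined by $|B|$ and the signs of excursions ending before $2^n$.
An excursion straddling $T'$ is not among these.
On $\{B_{T'}\neq0\}$, the sign of $B_{T'}$ is therefore a fair coin given $T'$ and $|B_{T'}|$.
As $\nu$ is symmetric, $(T',B_{T'})\sim\mu\otimes\nu$.
Finally, $T'$ has finite mean and so is standard.
\end{proof}

5. We can now state the classification.
A function $F$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^nF^{(n)}\geq0$ for all $n\geq0$.
By Bernstein's theorem these are exactly the Laplace transforms of positive measures on $[0,\infty)$, and the class is closed under finite pointwise limits (see \cite[Chapter 1]{SSV}).

\begin{theorem}\label{thm:class} \emph{(Classification).}
A law $\nu\neq\delta_0$ is admissible if and only if it is symmetric, $M$ is finite on $\R$, and
\begin{equation}\label{eqn:crit}
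  s\mapsto\frac{\E\big[\sinh\big(\sqrt{2s}\,(Y-x)^+\big)\big]}{\sqrt{2s}\;\E\big[\cosh\big(\sqrt{2s}\,Y\big)\big]}\quad\text{is completely monotone for every }x\geq0.
\end{equation}
In that case $\E[e^{-sT}]=1/M(\sqrt{2s})$, and $T$ can be taken in the natural filtration of $B$.
If $\mu$ has a bounded density, the killing time in \eqref{eqn:kill} is also a solution.
\end{theorem}

\begin{proof}
For symmetric $\nu$ the function in \eqref{eqn:crit} is $G_\nu(s,x)/2$.
If $\nu$ is admissible, then Proposition \ref{prop:wald}, \eqref{eqn:surv} and \eqref{eqn:laplace} show that it is completely monotone for almost every $x$.
Continuity in $x$ extends this to every $x$.

For the converse we first recover the prior.
Let $\psi(x):=\E[(Y-x)^+]$.
Taylor's formula gives $\sinh(\lambda w)/\lambda=w+\lambda\int_0^w\sinh(\lambda z)(w-z)\,dz$, and hence
\[
  G_\nu(s,x)=\frac{2}{M(\lambda)}\Big(\psi(x)+\lambda\int_0^\infty\sinh(\lambda z)\,\psi(x+z)\,dz\Big),\qquad x\geq0.
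\]
Since $\psi(0)>0$ and $M$ is finite, $e^{nx}\psi(x)$ attains a positive maximum over $[0,\infty)$ at some $x_n$.
Then $\psi(x_n+z)\leq e^{-nz}\psi(x_n)$ for $z\geq0$, so
\[
  \lim_{n\to\infty}\frac{G_\nu(s,x_n)}{2\psi(x_n)}=\frac{1}{M(\sqrt{2s})}.
\]
The limit is completely monotone and tends to $1$ as $s\downarrow0$.
It is therefore the Laplace transform of a probability law $\mu$, for which \eqref{eqn:wald} holds.

By \eqref{eqn:laplace}, \eqref{eqn:crit} and the uniqueness of Laplace transforms, $u\geq0$ almost everywhere.
Corollary \ref{cor:general} provides a stopping time with $(T,B_T)\sim\mu\otimes\nu$, and it is standard because $\mu$ has finite mean.
The remaining claims follow from Propositions \ref{prop:wald}, \ref{prop:kill} and \ref{prop:natural}.
\end{proof}

\section{The case of a Lee--Yang law}\label{sec:LY}

1. We call $\nu$ a \emph{Lee--Yang law} if
\begin{equation}\label{eqn:product}
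  M(\lambda)=e^{\sigma^2\lambda^2/2}\prod_{k}\Big(1+\frac{\lambda^2}{a_k^2}\Big),\qquad\lambda\in\mathbb C,
\end{equation}
where $\sigma\geq0$ and $0<a_1\leq a_2\leq\cdots$ is a finite or infinite sequence with $\sum_ka_k^{-2}<\infty$.
By a result of Newman \cite{N}, this holds whenever $\nu$ is symmetric, $M(\lambda)\leq Ce^{C\lambda^2}$ on $\R$ for some $C$, and all the zeros of $M$ are purely imaginary.
An empty product gives a Gaussian law and a constant $T$.
We assume in this section that \eqref{eqn:product} holds with a nonempty product, and we write $a:=a_1$.

To verify \eqref{eqn:crit} we look for a prior under which the killing rate, like the constant rate in \cite{G}, does not depend on time.
Suppose that the Brownian motion is allowed to start from a density $\varphi$.
We try $f(t)=\tfrac12a^2e^{-a^2t/2}$ and $u(t,x)=e^{-a^2t/2}\varphi(x)$, so that $q(t,y)=a^2/(2\varphi(y))$.
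The forward equation $u_t=\tfrac12u_{xx}-f\nu$ becomes $\varphi''+a^2\varphi=a^2\nu$, and the solution vanishing at $+\infty$ is
\begin{equation}\label{eqn:phi}
  \varphi(x):=a\,\E\big[\sin\big(a(Y-x)^+\big)\big].
\end{equation}
It also vanishes at $-\infty$, because $M(ia)=0$.
The candidate is of use only if this oscillatory integral is nonnegative, which we now set out to prove.

\vspace{4pt}

2. Regard the terminal point $Y$ as unknown, and let it be revealed gradually through the observation $X_t:=tY+W_t$, where $W$ is a Brownian motion independent of $Y$.
Let $(\G_t)$ be the usual augmentation of the filtration of $X$.
For real $b$, Bayes' formula gives
\begin{equation}\label{eqn:bayes}
  Z_t(b):=\E\big[e^{ibY}\,|\,\G_t\big]=\frac{M_t(X_t+ib)}{M_t(X_t)},\qquad\text{where }M_t(\lambda):=\E\big[e^{\lambda Y-tY^2/2}\big].
\end{equation}
The zeros of $M_t$ need not stay on the imaginary axis.
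We shall show that they nevertheless stay out of the strip $|\im\lambda|<a$.
The first step is to prevent them from entering at infinity.

\begin{lemma}\label{lem:infinity}
For any $t_1,b_1>0$ there are $r_0,c>0$ such that $|M_t(r+ib)|\geq c\,M_t(r)$ whenever $0\leq t\leq t_1$, $|b|\leq b_1$ and $|r|\geq r_0$.
\end{lemma}

\begin{proof}
For real $\rho$, let $\E^\rho$ denote expectation under the tilted law $e^{\rho y}\nu(dy)/M(\rho)$.
Its mean $m(\rho)$ is continuous and increasing in $\rho$.
Put $\bar Y:=Y-m(\rho)$.
Away from the imaginary axis, \eqref{eqn:product} gives
\[
  (\log M)''(\lambda)=\sigma^2-\sum_k\Big(\frac1{(\lambda-ia_k)^2}+\frac1{(\lambda+ia_k)^2}\Big).
\]
When $|\re\lambda|\geq|\im\lambda|$ we have $|\lambda\pm ia_k|^2\geq\max\{(\re\lambda)^2,a_k^2/2\}$.
Hence the sum tends to zero as $|\re\lambda|\to\infty$, uniformly for bounded $\im\lambda$.
By Taylor's formula $\E^\rho[e^{i\xi\bar Y}]\to e^{-\sigma^2\xi^2/2}$ for real $\xi$, so $\bar Y$ converges in law to $\mathcal N(0,\sigma^2)$ as $|\rho|\to\infty$.

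Given $t$ and $r$, choose $\rho$ with $\rho+t\,m(\rho)=r$.
Then $|\rho|\to\infty$ as $|r|\to\infty$, uniformly in $t\leq t_1$.
Completing the square yields
\[
  \frac{|M_t(r+ib)|}{M_t(r)}=\frac{\big|\E^\rho\big[e^{ib\bar Y-t\bar Y^2/2}\big]\big|}{\E^\rho\big[e^{-t\bar Y^2/2}\big]}\longrightarrow\exp\Big(-\frac{b^2\sigma^2}{2(1+t\sigma^2)}\Big).
\]
The convergence is uniform in $t\leq t_1$ and $|b|\leq b_1$, since the integrands are uniformly bounded and uniformly Lipschitz functions of $\bar Y$.
\end{proof}

\begin{proposition}\label{prop:strip}
For every $t\geq0$, the function $M_t$ has no zeros in the strip $|\im\lambda|<a$.
\end{proposition}

\begin{proof}
We first show that if $M_t$ has no zeros in a strip $|\im\lambda|<b$, then
\begin{equation}\label{eqn:pick}
  \im\big(M_t'(\lambda)/M_t(\lambda)\big)\geq0\qquad\text{for }0<\im\lambda<b.
\end{equation}
Fix $0<d<b$ and consider $g(\lambda):=M_t(\lambda-2id)/M_t(\lambda)$ on $0\leq\im\lambda\leq d$.
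We have $|M_t(\lambda)|\leq M_t(\re\lambda)$ everywhere, so $g$ is bounded by Lemma \ref{lem:infinity}, and $|g|\leq1$ on the real axis.
On the line $\im\lambda=d$ the numerator is the conjugate of the denominator, so $|g|=1$.
The Phragm\'en--Lindel\"of principle gives $|g|\leq1$ throughout.
This says that
\[
  |M_t(r+i(d+h))|\leq|M_t(r+i(d-h))|,\qquad r\in\R,\quad0\leq h\leq d.
\]
The vertical derivative of $\log|M_t|$ is $-\im(M_t'/M_t)$, so letting $h\downarrow0$ proves \eqref{eqn:pick}.

Now suppose that some $M_{t_1}$ has a zero $\lambda_1$ with $|\im\lambda_1|<a$, so that $t_1>0$.
Choose an affine function $b(t)$ with $b'<0$, $b(0)<a$ and $b(t_1)>|\im\lambda_1|$.
Let $t_0$ be the infimum of those $t\in[0,t_1]$ for which $M_t$ has a zero with $|\im\lambda|\leq b(t)$.
By Lemma \ref{lem:infinity} all such zeros lie in a compact set.
Hence the infimum is attained, and $t_0>0$ because $M_0=M$.
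By Hurwitz's theorem $M_{t_0}$ has no zeros in $|\im\lambda|<b(t_0)$.
As zeros come in conjugate pairs, it has a zero $\lambda_0$ with $\im\lambda_0=b(t_0)$.

Write $M_{t_0}(\lambda)=(\lambda-\lambda_0)^nQ(\lambda)$ with $Q(\lambda_0)\neq0$.
Inequality \eqref{eqn:pick} extends by continuity to the line $\im\lambda=b(t_0)$, away from the zeros, and on this line $n/(\lambda-\lambda_0)$ is real.
It follows that $\im(Q'(\lambda_0)/Q(\lambda_0))\geq0$.
Let $\gamma$ be the boundary of a small closed disc in the upper half-plane, centred at $\lambda_0$ and containing no other zero of $M_{t_0}$.
For $t$ near $t_0$ the function $M_t$ has $n$ zeros inside $\gamma$, and their average is
\[
  \Lambda(t)=\frac1{2\pi in}\oint_\gamma\lambda\,\frac{M_t'(\lambda)}{M_t(\lambda)}\,d\lambda.
\]
Using $\partial_tM_t=-\tfrac12M_t''$ and integrating by parts, we find
\[
  \Lambda'(t_0)=\frac1{4\pi in}\oint_\gamma\frac{M_{t_0}''(\lambda)}{M_{t_0}(\lambda)}\,d\lambda=\frac{Q'(\lambda_0)}{Q(\lambda_0)}.
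\]
Thus $\im\Lambda(t)-b(t)$ vanishes at $t_0$ and has a strictly positive derivative there.
For $t$ slightly smaller than $t_0$, one of the $n$ zeros must then satisfy $0<\im\lambda<b(t)$.
This contradicts the definition of $t_0$.
\end{proof}

3. Since the posterior characteristic function never vanishes on $[0,a)$, its argument can be followed continuously as $Y$ is revealed.
This determines the sign of $\varphi$.

\begin{proposition}\label{prop:divide}
The function $\varphi$ in \eqref{eqn:phi} is a continuous, even probability density, and its moment generating function is $M(\lambda)/(1+\lambda^2/a^2)$.
\end{proposition}

\begin{proof}
By \eqref{eqn:bayes} and Proposition \ref{prop:strip}, $Z_t(b)$ is continuous and nonzero on $[0,\infty)\times[0,a)$.
It therefore has a jointly continuous argument $\alpha_t(b)$ with $\alpha_t(0)=0$.
We have $\alpha_0(b)=0$, because $Z_0(b)=M(ib)>0$.
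Since $X_t/t\to Y$, martingale convergence shows that, almost surely, the posterior mean tends to $Y$ and the posterior variance tends to zero.
Hence $Z_t(b)e^{-ibY}\to1$ uniformly in $b\in[0,a)$.
The function $b\mapsto\alpha_t(b)-bY$ is a continuous argument of this product and vanishes at $b=0$, so $\alpha_t(b)\to bY$ as $t\to\infty$.

Fix $0<b<a$ and $x\geq0$, and define the adapted processes
\[
  \beta_t:=\alpha_t(b)-bx,\qquad I_t:=\im\big(e^{-ibx}Z_t(b)\big)=|Z_t(b)|\sin\beta_t,\qquad J_t:=I_t\mathbf 1_{\{\beta_t>0\}}.
\]
Then $I$ is a bounded continuous martingale, $J_0=0$, and $J_t\to J_\infty:=\sin(b(Y-x)^+)$.
Let $\tau_0:=0$ and
\[
  \tau_{2j+1}:=\inf\{t\geq\tau_{2j}\,|\,\beta_t=0\},\qquad\tau_{2j+2}:=\inf\{t\geq\tau_{2j+1}\,|\,|\beta_t|=\pi/2\}.
\]
These stopping times may be infinite, and they increase to infinity by the continuity of $\beta$.
On $[\tau_{2j},\tau_{2j+1}]$ we have $J_t=I_t\mathbf 1_{\{\beta_{\tau_{2j}}>0\}}$, so the increment of $J$ over this interval has mean zero by optional sampling.
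If $\tau_{2j+1}$ is finite, then on $[\tau_{2j+1},\tau_{2j+2}]$ the process $J$ starts from zero and stays nonnegative.
Summing the increments gives $\E[J_{\tau_n}]\geq0$, and bounded convergence yields
\[
  \E\big[\sin\big(b(Y-x)^+\big)\big]\geq0.
\]
Letting $b\uparrow a$ shows that $\varphi\geq0$ on $[0,\infty)$.

The function $\varphi$ is continuous by bounded convergence.
It is even because the symmetry of $\nu$ and $M(ia)=0$ give $\varphi(x)-\varphi(-x)=a\,\E[\sin(a(Y-x))]=0$.
Finally, for $\lambda>0$, Fubini's theorem gives
\[
  \int_\R e^{\lambda x}\varphi(x)\,dx=aM(\lambda)\int_0^\infty e^{-\lambda z}\sin(az)\,dz=\frac{a^2M(\lambda)}{a^2+\lambda^2}.
\]
Evenness extends this to $\lambda<0$, and letting $\lambda\to0$ shows that $\varphi$ has mass one.
\end{proof}

4. The law with density $\varphi$ is again a Lee--Yang law, so the procedure can be repeated.
Starting from $\nu_0:=\nu$, we obtain laws $\nu_k$ with moment generating functions
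\[
  N_k(\lambda):=e^{\sigma^2\lambda^2/2}\prod_{j>k}\Big(1+\frac{\lambda^2}{a_j^2}\Big),
\]
and for $k\geq1$ the law $\nu_k$ has a continuous density $\varphi_k$.
Let $E_j$ be independent exponential variables with rates $a_j^2/2$, and set $S_k:=\sigma^2+\sum_{j>k}E_j$.
Then $\E[e^{-sS_k}]=1/N_k(\lambda)$.

\begin{theorem}\label{thm:LY} \emph{(Verification).}
Every Lee--Yang law is admissible.
The prior is the law of $S_0$, and the survival density is given almost everywhere by
\begin{equation}\label{eqn:uLY}
  u(t,x)=p(t,x)\mathbf 1_{\{t<\sigma^2\}}+\sum_{k\geq1}\P(S_k\leq t<S_{k-1})\,\varphi_k(x).
\end{equation}
Conversely, if $\nu$ is admissible and its prior is the law of a nonnegative constant plus a finite or convergent sum of independent exponential variables, then $\nu$ is a Lee--Yang law.
\end{theorem}

\begin{proof}
By the second expression in \eqref{eqn:G}, the Fourier transform of $x\mapsto G_{\nu_k}(s,x)$ is
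\[
  \xi\mapsto\frac{2}{\lambda^2+\xi^2}\Big(1-\frac{N_k(i\xi)}{N_k(\lambda)}\Big).
\]
Since $N_{k-1}(\lambda)=(1+\lambda^2/a_k^2)N_k(\lambda)$, the transform of $G_{\nu_{k-1}}-G_{\nu_k}$ equals $2N_k(i\xi)/(a_k^2N_{k-1}(\lambda))$.
The functions involved are continuous and integrable in $x$, so
\[
  G_{\nu_{k-1}}(s,x)-G_{\nu_k}(s,x)=\frac{2\varphi_k(x)}{a_k^2N_{k-1}(\lambda)}=\varphi_k(x)\,\frac{\E[e^{-sS_k}]-\E[e^{-sS_{k-1}}]}{s}.
\]
The last fraction is the Laplace transform of $t\mapsto\P(S_k\leq t<S_{k-1})$.

As $k$ increases, $N_k(\lambda)$ reaches or converges to $e^{\sigma^2\lambda^2/2}$, and $\nu_k$ reaches or converges weakly to $\mathcal N(0,\sigma^2)$.
By \eqref{eqn:G}, and by \eqref{eqn:laplace} with $\mu=\delta_{\sigma^2}$, the corresponding limit of $G_{\nu_k}(s,x)$ is $\int_0^{\sigma^2}e^{-st}p(t,x)\,dt$.
Summing over $k$ shows that $G_\nu(\cdot,x)$ is the Laplace transform of the right-hand side of \eqref{eqn:uLY}.
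This is nonnegative by Proposition \ref{prop:divide}, so $\nu$ is admissible by Theorem \ref{thm:class}.
The prior is identified by \eqref{eqn:wald}, and \eqref{eqn:uLY} follows from \eqref{eqn:laplace}.

For the converse, a convergent sum of independent exponential variables has summable means, and \eqref{eqn:wald} then gives \eqref{eqn:product}.
\end{proof}

\begin{corollary}\label{cor:ising}
Let $\eta\in\{-1,1\}^n$ have law proportional to $\exp(\sum_{i<j}c_{ij}\eta_i\eta_j)$ with all $c_{ij}\geq0$, and let $w_1,\dots,w_n>0$.
Then there is an integrable stopping time $T$ of the Brownian filtration such that $B_T$ is independent of $T$ and has the law of $\sum_iw_i\eta_i$.
\end{corollary}

\begin{proof}
The sum is bounded and symmetric.
By the Lee--Yang theorem \cite{LY}, its moment generating function has only imaginary zeros.
Theorem \ref{thm:LY} and Proposition \ref{prop:natural} therefore apply.
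\end{proof}

\begin{remark}
If $\xi$ denotes Riemann's xi function, then $\xi(\tfrac12+\lambda)/\xi(\tfrac12)$ is the moment generating function of a symmetric density with doubly exponential tails (see \cite{BPY}).
By Theorem \ref{thm:LY}, the Riemann hypothesis holds if and only if this law is admissible with $T$ distributed as a sum of independent exponential variables.
This is only a reformulation of the hypothesis, and we do not know whether the law is admissible unconditionally.
\end{remark}

\section{The case of an oscillating prior}\label{sec:osc}

1. By Theorem \ref{thm:LY} and Proposition \ref{prop:wald}, the admissible laws lie between the Lee--Yang laws and the laws belonging to a Wald couple.
To see that both inclusions are strict, fix $v\geq1$ and $\omega\geq1/2$, and consider the prior on $[v,\infty)$ with density
\begin{equation}\label{eqn:oscf}
  f(v+t)=\frac{1+\omega^2}{\omega^2}\,e^{-t}(1-\cos\omega t),\qquad t\geq0.
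\end{equation}
We write $p_v:=p(v,\cdot)$ and $D:=1+\tfrac12\partial_x^2$.

\begin{proposition}\label{prop:osc}
The function $D(D^2+\omega^2)p_v/(1+\omega^2)$ is the density of a probability law $\nu_{v,\omega}$, with
\begin{equation}\label{eqn:oscM}
  M(\lambda)=e^{vs}\,\frac{(1+s)\big((1+s)^2+\omega^2\big)}{1+\omega^2},\qquad s=\lambda^2/2.
\end{equation}
This law satisfies \eqref{eqn:wald} with the prior \eqref{eqn:oscf}.
The survival density equals $p$ up to time $v$, and afterwards
\begin{equation}\label{eqn:oscu}
  u(v+t,\cdot)=e^{-t}\Big(p_v+\frac{\sin\omega t}{\omega}\,Dp_v+\frac{1-\cos\omega t}{\omega^2}\,D^2p_v\Big).
\end{equation}
\end{proposition}

\begin{proof}
For $v=1$ and $y=x^2/2$, differentiation gives $Dp_1=(y+\tfrac12)p_1$ and $D^3p_1=(y^3-\tfrac92y^2+\tfrac{21}4y-\tfrac18)p_1$.
Hence
\[
  D(D^2+\omega^2)p_1=\Big(y\big((y-\tfrac94)^2+\tfrac7{16}\big)+(\omega^2-\tfrac14)(y+\tfrac12)\Big)p_1\geq0.
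\]
Convolution in space with $p_{v-1}$ extends the nonnegativity to $v>1$.
Integration by parts gives \eqref{eqn:oscM}, and in particular total mass one.
The Laplace transform of \eqref{eqn:oscf} is the reciprocal of \eqref{eqn:oscM}, which is \eqref{eqn:wald}.

Let $w(t,x)$ denote the right-hand side of \eqref{eqn:oscu}.
Then $w(0,\cdot)=p_v$ and
\[
  w_t-\tfrac12w_{xx}=-e^{-t}\,\frac{1-\cos\omega t}{\omega^2}\,D(D^2+\omega^2)p_v,
\]
which is $-f(v+t)$ times the density of $\nu_{v,\omega}$.
Since $w$ and its derivatives decay rapidly in $x$, Duhamel's formula identifies $w(t,x)$ with the function $u(v+t,x)$ of \eqref{eqn:u}.
\end{proof}

2. It remains to determine the sign of \eqref{eqn:oscu}.

\begin{theorem}\label{thm:osc} \emph{(Verification).}
For $v\geq1$ and $\omega\geq1/2$, the law $\nu_{v,\omega}$ is admissible if and only if
\begin{equation}\label{eqn:threshold}
  \omega^2v^2+4v\geq5.
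\end{equation}
In particular, $\nu_{1,1}$ is admissible but is not a Lee--Yang law, while $\nu_{1,1/2}$ satisfies Wald's identity \eqref{eqn:wald} but is not admissible.
\end{theorem}

\begin{proof}
Put $y:=x^2/(2v^2)$ and $g:=1+y-1/(2v)$.
The heat equation gives $Dp_v=gp_v$ and $D^2p_v=(g^2+\partial_vg)p_v$, where $\partial_vg=-2y/v+1/(2v^2)$ is the derivative at fixed $x$.
Writing \eqref{eqn:oscu} in terms of the half angle $\vartheta:=\omega t/2$ and completing the square, we obtain
\begin{equation}\label{eqn:square}
  \frac{e^t\,u(v+t,x)}{p_v(x)}=\Big(\cos\vartheta+\frac g\omega\sin\vartheta\Big)^2+\frac{\sin^2\vartheta}{\omega^2}\big(\omega^2+g^2+2\partial_vg\big),
\end{equation}
where
\begin{equation}\label{eqn:bracket}
  \omega^2+g^2+2\partial_vg=\Big(y+1-\frac5{2v}\Big)^2+\frac{\omega^2v^2+4v-5}{v^2}.
\end{equation}
If \eqref{eqn:threshold} holds, then $u\geq0$, and Proposition \ref{prop:kill} provides an integrable stopping time with the required joint law.

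If \eqref{eqn:threshold} fails, then $v<5/4$, and we can choose $x$ with $y=5/(2v)-1>0$.
At this point \eqref{eqn:bracket} is negative and $g=2/v$.
Choosing $t>0$ with $\tan\vartheta=-\omega/g$ makes \eqref{eqn:square} strictly negative, and by continuity $u<0$ on an open set.
By \eqref{eqn:wald}, no prior other than \eqref{eqn:oscf} is possible for $\nu_{v,\omega}$, so \eqref{eqn:surv} rules out admissibility.

Finally, \eqref{eqn:oscM} vanishes when $\lambda^2=-2\pm2i\omega$, so none of these laws is a Lee--Yang law.
\end{proof}

\begin{remark}
The moment generating functions of $\nu_{1,1/2}$ and $\nu_{2,1/2}$ have the same zeros, and their priors differ only by a translation.
Yet the second law is admissible and the first is not.
Even among Wald couples, therefore, no condition on the zeros of $M$ alone can replace \eqref{eqn:crit}.
\end{remark}

\end{document}
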